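\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\Mane}{Ma\~{n}\'e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[\Mane\ sequences and spectral gaps]{\Mane\ sequences, homoclinic trajectories, and spectral gaps of ideal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strongly continuous cocycle on a Banach space is shown to have no exponential dichotomy exactly when it and its adjoint both have \Mane\ sequences, or one of them has a nonzero trajectory decaying exponentially in both time directions. The base space is arbitrary. The distance to the dynamical spectrum is given by a formula of Gelfand type. For the Euler equation on the torus we prove that the amplitude cocycle has no dominated splitting. Consequently, the essential spectrum has no circular gaps in any dimension and in any Sobolev space $H^m$.
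\end{abstract}

\maketitle

\section{Introduction}

\Mane\ sequences were introduced by Latushkin and Schnaubelt \cite{LS} to replace bounded trajectories in the theory of Sacker and Sell \cite{SS} when compactness is not available (see \cite{CL} for the history). Shvydkoy \cite{Shv} proved that a cocycle fails to have exponential dichotomy if and only if either the cocycle or its adjoint has such a sequence. He used this to exclude gaps in the essential spectrum of the linearized Euler equation in $H^m$, for flows with exponential stretching and for $|m|$ large enough. In this note we sharpen the characterization in two ways. We show that the two cocycles have \Mane\ sequences simultaneously unless one of them has a homoclinic trajectory, and we compute the exact rate at which the \Mane\ condition fails away from the spectrum. We also remove all restrictions on the steady flow and on $m$ from the application to fluids. The next section contains the statements and a comparison with earlier work.

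\section{Statements of the results}\label{S:state}

Let $\f$ be a continuous flow on an arbitrary topological space $\Theta$, and let $X$ be a real or complex Banach space. A \emph{cocycle} $\Phi$ over $\f$ is a strongly continuous family of operators $\Phi_t(\theta)\in\mathcal L(X)$, $t\ge0$, $\theta\in\Theta$, with
\[
\Phi_0=I,\qquad \Phi_{t+s}(\theta)=\Phi_t(\f_s\theta)\Phi_s(\theta),\qquad
K:=\sup_{0\le t\le1,\ \theta\in\Theta}\|\Phi_t(\theta)\|<\infty .
\]
Its \emph{adjoint} $\Psi_t(\theta)=\Phi_t(\f_{-t}\theta)^*$ acts on $X^*$ over the reversed flow. The adjoint need not be strongly continuous, and its continuity will not be used.

The cocycle has \emph{exponential dichotomy} if there are strongly continuous projections $P(\theta)$ and constants $M,\e>0$ such that, for all $\theta$ and $t\ge0$,
\begin{enumerate}
\item[(D1)] $\Phi_t(\theta)P(\theta)=P(\f_t\theta)\Phi_t(\theta)$;
\item[(D2)] $\|\Phi_t(\theta)x\|\le Me^{-\e t}\|x\|$ for $x\in\im P(\theta)$;
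\item[(D3)] $\Phi_t(\theta)$ maps $\Ker P(\theta)$ onto $\Ker P(\f_t\theta)$, and $\|\Phi_t(\theta)x\|\ge M^{-1}e^{\e t}\|x\|$ for $x\in\Ker P(\theta)$.
\end{enumerate}
The \emph{dynamical spectrum} $\Sigma_\Phi$ consists of the $\la\in\R$ for which $e^{-\la t}\Phi_t$ has no exponential dichotomy.

A \emph{trajectory} over $\theta$ is a function $x(\cdot)$ on an interval such that $x(t)=\Phi_{t-s}(\f_s\theta)x(s)$ for $s\le t$. It is \emph{complete} if the interval is $\R$. We call it \emph{homoclinic} if it is complete, not identically zero, and $\|x(t)\|\le Ce^{-\e|t|}$ for some $C,\e>0$.

\begin{definition}
A \emph{\Mane\ sequence} of $\Phi$ is a sequence $(\theta_n,x_n)\in\Theta\times X$ such that
\[
\inf_n\|\Phi_n(\theta_n)x_n\|>0,\qquad
\sup_n\ \max_{k=0,\dots,2n}\|\Phi_k(\theta_n)x_n\|<\infty .
\]
We write $\Lambda_\Phi$ for the set of $\la\in\R$ such that $e^{-\la t}\Phi_t$ has a \Mane\ sequence. The set $\Lambda_\Psi$ is defined in the same way.
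\end{definition}

In this notation the main theorem of \cite{Shv} says that $\Sigma_\Phi=\Lambda_\Phi\cup\Lambda_\Psi$ when $\Theta$ is a locally compact, $\s$-compact Hausdorff space. Our first result contains that identity and describes what happens where the two sets differ.

\begin{theorem}\label{T:char}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Phi$ has no exponential dichotomy;
\item[(ii)] both $\Phi$ and $\Psi$ have \Mane\ sequences, or one of them has a homoclinic trajectory.
\end{enumerate}
More precisely, $\Lambda_\Phi$ and $\Lambda_\Psi$ are closed, and
\begin{equation}\label{union}
\Sigma_\Phi=\Lambda_\Phi\cup\Lambda_\Psi,\qquad
\partial\Sigma_\Phi\subset\Lambda_\Phi\cap\Lambda_\Psi .
\end{equation}
If a component $\mathcal I$ of $\R\setminus\Lambda_\Psi$ meets $\Sigma_\Phi$, then $\Phi$ has a nonzero complete trajectory such that
\begin{equation}\label{one}
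\sup_{t\in\R}e^{-\la t}\|x(t)\|<\infty\qquad\text{for every }\la\in\mathcal I.
\end{equation}
If a component $\mathcal I$ of $\R\setminus\Lambda_\Phi$ meets $\Sigma_\Phi$, then $\Psi$ has such a trajectory.
\end{theorem}

Thus a single trajectory accounts for the whole interval $\mathcal I$, although no compactness or reflexivity is assumed. Apart from the obvious bound $\Sigma_\Phi\subset(-\infty,\log K]$, there are no constraints on the two sets other than \eqref{union}.

\begin{proposition}\label{P:real}
Let $\Lambda,\Lambda'\subset\R$ be nonempty closed sets, bounded above, with $\partial(\Lambda\cup\Lambda')\subset\Lambda\cap\Lambda'$. Then there is a scalar cocycle with $\Lambda_\Phi=\Lambda$ and $\Lambda_\Psi=\Lambda'$.
\end{proposition}

To make the characterization quantitative, we set for $t>0$
\[
\kappa_\Phi(\la,t)=\sup\bigl\{\|x(0)\|:\ \|x(s)\|\le e^{\la s}\text{ for all }|s|\le t\bigr\}\in[0,1],
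\]
where $x$ runs over the trajectories of $\Phi$ on $[-t,t]$, over all points of $\Theta$.

\begin{theorem}\label{T:rate}
For every $\la\in\R$,
\begin{equation}\label{rate}
\dist(\la,\Lambda_\Phi)=\lim_{t\to\infty}\frac{-\log\kappa_\Phi(\la,t)}{t}
=\sup_{t>0}\frac{-\log\kappa_\Phi(\la,t)}{t},
\end{equation}
where $\dist(\la,\varnothing)=\infty$. The same holds for $\Psi$. Consequently,
\begin{equation}\label{gelfand}
e^{-\dist(\la,\Sigma_\Phi)}=\inf_{t>0}\ \max\{\kappa_\Phi(\la,t),\kappa_\Psi(\la,t)\}^{1/t},
\end{equation}
and the infimum equals the limit as $t\to\infty$.
\end{theorem}

So if $\kappa_\Phi(\la,t)$ and $\kappa_\Psi(\la,t)$ are at most $e^{-\delta t}$ at one time $t$, then $(\la-\delta,\la+\delta)$ is free of spectrum. As $t\to\infty$ this test recovers the exact distance to the spectrum.

The inequality $\kappa_\Phi(0,t)<1$ is known as uniform noncriticality. Its relation to dichotomy for ODEs was studied by Coppel \cite{Cop} and Palmer \cite{Pal}. Dragi\v{c}evi\'c \cite{Dra} recently treated noninvertible evolution families on half-lines, using a finite codimension hypothesis and, on the negative half-line, the adjoint. Those results concern the existence of a dichotomy, whereas \eqref{rate} identifies the rate, even when there is no dichotomy. The model for \eqref{rate} is the formula of Makai and Zem\'anek \cite{MZ} for the distance from the origin to the approximate point spectrum of one operator. The model for Theorem~\ref{T:char} is the fact that a spectral value which is not an approximate eigenvalue is an eigenvalue of the adjoint. In \cite{Shv} this fact is applied to the evolution semigroup and produces a vector measure on $\Theta$. We work instead with difference operators along individual orbits, as in \cite{Hen,LS}. One-sided hyperbolicity of a related kind appears in the theory of linear shadowing, see \cite{DP}.

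We now turn to fluids. Let $u_0$ be a smooth steady solution of the incompressible Euler equation on $\T^n$, $n\ge2$. Let $\chi_t$ be its flow and $A=\partial u_0$ its Jacobian matrix. Shortwave perturbations of $u_0$ are governed by the system
\begin{equation}\label{bas}
\dot x=u_0(x),\qquad \dot\xi=-A^\top\xi,\qquad
\dot b=-Ab+2\ip{Ab}{\xi}\,\xi|\xi|^{-2},\qquad b\perp\xi
\end{equation}
(see \cite{ShvAdv}). The first two equations define a flow on $\Theta=\T^n\times\RP^{n-1}$. The third defines the invertible \emph{amplitude cocycle} $B$ on the real vector bundle $V$ with fibers $\xi^\perp$. The definitions above apply to vector bundles without change. For $m\in\R$, let $\Sigma_m$ be the dynamical spectrum of
\[
\bigl(|\xi(t)|/|\xi(0)|\bigr)^mB_t .
\]
It is a nonempty compact set \cite{SS}. One gets the same set with complex amplitudes and $\xi\in S^{n-1}$. Indeed, the stable and unstable subspaces of a dichotomy are determined by decay, so they are real and even in $\xi$.

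Let $G_t$ be the group generated by the linearized Euler equation on divergence-free fields in $H^m$, and let $\s_{\rm ess}$ denote the Browder essential spectrum. It is proved in \cite{ShvAdv} that for $t\ge0$
\begin{equation}\label{incl}
\exp\{t\Sigma_m\}\subset|\s_{\rm ess}(G_t)|\subset\exp\{t[\min\Sigma_m,\max\Sigma_m]\}.
\end{equation}
These inclusions are identities when $\Sigma_m$ is connected. Connectedness is automatic for $n=2$. In \cite{Shv} it is obtained for flows with exponential stretching, when $|m|$ exceeds a threshold depending on $u_0$. For $n=3$ and $m=0$ it is deduced in \cite{Shv3D} from the hairy ball theorem. The latter argument extends to all odd $n$ and all $m$. It fails for even $n\ge4$, since the tangent bundle of $S^{n-1}$ then does split.

Recall that a \emph{dominated splitting} for an invertible cocycle $H$ is a decomposition $E\oplus F$ of the bundle into nonzero continuous invariant subbundles such that, for some $C,\e>0$,
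\begin{equation}\label{dom}
|H_t(\theta)v|\le Ce^{-\e t}|H_t(\theta)w|
\end{equation}
for all $t\ge0$, all $\theta$, and all unit vectors $v\in E(\theta)$, $w\in F(\theta)$.

\begin{theorem}\label{T:euler}
Let $u_0$ be any smooth steady Euler flow on $\T^n$, $n\ge2$.
\begin{enumerate}
\item[(i)] The cocycle $B$ has no dominated splitting. Hence, for every $m\in\R$ the set $\Sigma_m$ is a single segment, and on $H^m$
\[
|\s_{\rm ess}(G_t)|=\exp\{t\Sigma_m\},\qquad t\ge0 .
\]
\item[(ii)] If $n\le3$, then $\la\in\Sigma_m$ if and only if \eqref{bas} has a solution with $b\ne0$ and $\sup_{t\in\R}e^{-\la t}|\xi(t)|^m|b(t)|<\infty$.
\end{enumerate}
\end{theorem}

By (ii), in the physical dimensions neither sequences nor the adjoint are needed. We do not know whether (ii) holds for $n\ge4$.

\section{Trajectories and exponential dichotomy}\label{S:char}

In this section we prove Theorems~\ref{T:char} and \ref{T:rate}, and then Proposition~\ref{P:real}. The first two lemmas use only the cocycle identity and the bound $K$, so they apply equally to $\Psi$.

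\begin{lemma}\label{L:sub}
The limit in \eqref{rate} exists and equals the supremum. If $\gamma(\la)\in[0,\infty]$ denotes this value, then $\Lambda_\Phi=\{\gamma=0\}$. This set is closed, and $\gamma(\la)\le\dist(\la,\Lambda_\Phi)$. Moreover, $\kappa_\Phi(\cdot,t)\to0$ as $t\to\infty$, uniformly on compact subsets of $\R\setminus\Lambda_\Phi$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_\Phi$. By translation and homogeneity, every trajectory on $[s-t,s+t]$ satisfies
\begin{equation}\label{mid}
e^{-\la s}\|x(s)\|\le\kappa(\la,t)\sup_{|r-s|\le t}e^{-\la r}\|x(r)\| .
\end{equation}
Using this twice we get $\kappa(\la,t+t')\le\kappa(\la,t)\kappa(\la,t')$. Thus $\kappa$ is nonincreasing in $t$, and $\kappa(\la,t)\le\kappa(\la,T)^{\lfloor t/T\rfloor}$ for $t\ge T$. This proves the first assertion.

If $\gamma(\la)=0$, then $\kappa(\la,n)=1$ for all $n$. Take a trajectory $x$ over some $\theta$, admissible in the definition of $\kappa(\la,n)$, with $\|x(0)\|>1/2$. The pairs $(\f_{-n}\theta,e^{\la n}x(-n))$ so obtained form a \Mane\ sequence of $e^{-\la t}\Phi_t$. Conversely, the trajectories of a \Mane\ sequence are bounded at noninteger times too, because $K<\infty$. So such a sequence gives $\inf_n\kappa(\la,n)>0$, and $\gamma(\la)=0$.

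Finally, the definition gives $\kappa(\mu,t)\le e^{|\la-\mu|t}\kappa(\la,t)$. Hence $\gamma(\la)\le\gamma(\mu)+|\la-\mu|$, which yields closedness and the bound by the distance. It also shows that $\kappa$ is continuous in $\la$, so the last assertion follows from Dini's theorem.
\end{proof}

For sequences $y:\Z\to X$ and $g:\Z\to X^*$ put
\[
(L_\theta y)_k=y_k-\Phi_1(\f_{k-1}\theta)y_{k-1},\qquad
(L'_\theta g)_k=g_k-\Psi_1(\f_{1-k}\theta)g_{k-1}.
\]
The solutions of $L_\theta y=0$ and $L'_\theta g=0$ are the restrictions to $\Z$ of the complete trajectories of $\Phi$ and $\Psi$ over $\theta$. The main estimate is a maximum principle with a slowly bending exponential weight, in the spirit of Agmon estimates.

\begin{lemma}\label{L:key}
Suppose $[a,b]\cap\Lambda_\Phi=\varnothing$, and let $\rho(s)=\min\{as,bs\}$. There is a constant $C$ such that for all $\theta$, all $k\in\Z$, and all finitely supported $y$,
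\begin{equation}\label{key}
\|y_k\|\le C\max_j e^{\rho(k-j)}\|(L_\theta y)_j\| .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\theta$ by $\f_k\theta$, we may take $k=0$. Let $K_1=Ke^{\max\{|a|,|b|\}}$. By Lemma~\ref{L:sub} there is an integer $T\ge1$ such that $\kappa_\Phi(\mu,T)\le(2eK_1)^{-1}$ for all $\mu\in[a,b]$. Put $R=1+(b-a)T^2$ and
\[
w(s)=\frac{a+b}2\,s+\frac{b-a}2\sqrt{s^2+R^2}.
\]
Then $w'\in[a,b]$, $0\le w''\le T^{-2}$, and $-w(s)\le\rho(-s)$. Let
\[
q=\max_je^{-w(j)}\|y_j\|,\qquad r=\max_je^{-w(j)}\|(L_\theta y)_j\| .
\]
Suppose the first maximum is attained at $i$, and set $\mu=w'(i)$. By Taylor's formula,
\begin{equation}\label{taylor}
|w(j)-w(i)-\mu(j-i)|\le1\qquad\text{for }|j-i|\le T.
\end{equation}

Let $z$ be the trajectory over $\theta$ on $[i-T,i+T]$ with $z(i-T)=y_{i-T}$. For integers $j$ in this interval,
\[
y_j-z(j)=\sum_{l=i-T+1}^{j}\Phi_{j-l}(\f_l\theta)(L_\theta y)_l .
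\]
Hence $e^{-\mu(j-i)}\|y_j-z(j)\|\le C_1e^{w(i)}r$, where $C_1$ depends only on $K,a,b,T$. Using \eqref{taylor} and passing from integer to real times, we obtain
\[
e^{-\mu(s-i)}\|z(s)\|\le K_1e^{w(i)}(eq+C_1r),\qquad|s-i|\le T .
\]
Now \eqref{mid} gives
\[
q\le e^{-w(i)}\|z(i)\|+C_1r\le \tfrac12q+2C_1r .
\]
Thus $\|y_0\|\le e^{w(0)}q\le4C_1e^{w(0)}r$, and \eqref{key} follows from $-w(j)\le\rho(-j)$.
\end{proof}

Given a compact interval $J$, we call $\s:\Z\to\R$ a \emph{$J$-weight} if $\s(k+1)-\s(k)\in J$ for all $k$. Define the Banach spaces
\begin{align*}
Y_\s&=\{y:\Z\to X:\ e^{-\s(k)}\|y_k\|\to0\text{ as }|k|\to\infty\},\\
Z_\s&=\Bigl\{g:\Z\to X^*:\ \sum_ke^{-\s(k)}\|g_k\|<\infty\Bigr\},
\end{align*}
with the weighted supremum norm and the weighted sum norm, both denoted $\|\cdot\|_\s$. Finitely supported sequences are dense in both spaces, and $L_\theta$, $L'_\theta$ are bounded on them. Under the pairing $\sum_k\ip{g_{-k}}{y_k}$ we have
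\begin{equation}\label{dual}
Y_\s^*=Z_{\tilde\s},\qquad L_\theta^*=L'_\theta,\qquad\text{where }\tilde\s(k)=-\s(-k).
\end{equation}
Note that $\tilde\s$ is again a $J$-weight.

\begin{lemma}\label{L:solve}
Suppose $J\cap\Lambda_\Phi=\varnothing$. There is a constant $C$ such that for all $\theta$ and all $J$-weights $\s$:
\begin{enumerate}
\item[(a)] $\|y\|_\s\le C\|L_\theta y\|_\s$ for $y\in Y_\s$;
\item[(b)] every $h\in Z_\s$ equals $L'_\theta g$ for some $g\in Z_\s$ with $\|g\|_\s\le C\|h\|_\s$.
\end{enumerate}
If instead $J\cap\Lambda_\Psi=\varnothing$, the same holds with $(L_\theta,Y_\s)$ and $(L'_\theta,Z_\s)$ interchanged.
\end{lemma}

\begin{proof}
Enlarge $J$ by a small $\delta>0$ on each side, keeping it disjoint from $\Lambda_\Phi$. The function $\rho$ of the enlarged interval satisfies $\rho(k-j)\le\s(k)-\s(j)-\delta|k-j|$. By Lemma~\ref{L:key},
\[
e^{-\s(k)}\|y_k\|\le C\sum_je^{-\delta|k-j|}e^{-\s(j)}\|(L_\theta y)_j\|
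\]
for finitely supported $y$. Convolution with $e^{-\delta|k|}$ is bounded on $\ell^\infty$, so (a) follows by density. It is also bounded on $\ell^1$, so the same argument applied to $\Psi$ gives the interchanged version of (a).

If an operator between Banach spaces is bounded below, then its adjoint is onto. If the adjoint is bounded below, then the operator is onto. In both cases the lower bound controls the norms of preimages. Together with \eqref{dual}, this gives both versions of (b).
\end{proof}

The next lemma is standard in substance (compare \cite[Section 7.6]{Hen} and \cite{LS}). We include a proof because $\Theta$ is arbitrary.

\begin{lemma}\label{L:dich}
{\rm(a)} If $\Phi$ has exponential dichotomy, then $0\notin\Lambda_\Phi\cup\Lambda_\Psi$.

{\rm(b)} If every $L_\theta$ is invertible on $Y_0=c_0(\Z;X)$ and $\sup_\theta\|L_\theta^{-1}\|<\infty$, then $\Phi$ has exponential dichotomy.
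\end{lemma}

\begin{proof}
(a) Choose $T$ with $Me^{-\e T}\le1/2$. Then
\[
\|\Phi_Tx\|\ge2\|(I-P)x\|-\|Px\|\ge\|(I-P)x\|-\|x\|,
\]
so $P$ is uniformly bounded. Let $R_t(\theta)x\in\Ker P(\f_{-t}\theta)$ be the preimage of $(I-P(\theta))x$ under $\Phi_t(\f_{-t}\theta)$. The norms of $\Phi_tP$ and $R_t$ are $O(e^{-\e t})$, uniformly in $\theta$. If $x(\cdot)$ and $g(\cdot)$ are trajectories of $\Phi$ and $\Psi$ over $\theta$ on $[-t,t]$, then
\begin{align*}
x(0)&=\Phi_t(\f_{-t}\theta)P(\f_{-t}\theta)x(-t)+R_t(\f_t\theta)x(t),\\
\ip{g(0)}{v}&=\ip{g(-t)}{\Phi_t(\theta)P(\theta)v}+\ip{g(t)}{R_t(\theta)v},\qquad v\in X .
\end{align*}
So $\kappa_\Phi(0,t)$ and $\kappa_\Psi(0,t)$ tend to zero, and Lemma~\ref{L:sub} applies.

(b) Let $S(\theta)$ be the space of all $x$ with $\Phi_t(\theta)x\to0$ as $t\to\infty$. Let $U(\theta)$ be the space of values $x(0)$ of trajectories over $\theta$ on $(-\infty,0]$ that tend to zero at $-\infty$. Since $L_\theta$ is injective, $S(\theta)\cap U(\theta)=\{0\}$. The operator $\Phi_t(\theta)$ maps $S(\theta)$ into $S(\f_t\theta)$ and $U(\theta)$ onto $U(\f_t\theta)$. It is injective on $U(\theta)$ because its kernel lies in $S(\theta)$.

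Conjugation by the weight $e^{\e|k|}$ changes $L_\theta$ by at most $K(e^\e-1)$ in norm. So for small $\e>0$ the operators $L_\theta$ are also uniformly invertible on $Y_\s$ with $\s(k)=-\e|k|$. Given $x\in X$, we can therefore find $y$ such that
\[
(L_\theta y)_0=x,\qquad (L_\theta y)_k=0\ \ (k\ne0),\qquad\|y_k\|\le Ce^{-\e|k|}\|x\|.
\]
Then $x=y_0-\Phi_1(\f_{-1}\theta)y_{-1}\in S(\theta)+U(\theta)$. Hence $X=S(\theta)\oplus U(\theta)$, and the projections $P(\theta)x=y_0$ are uniformly bounded and satisfy (D1). If $x\in S(\theta)$, then $(y_k)_{k\ge0}$ is its forward trajectory at integer times. If $x\in U(\theta)$, then $(-y_k)_{k<0}$ is its backward trajectory in $U$. Since $K<\infty$, the bound on $y$ gives (D2) and (D3).

It remains to prove strong continuity at a point $\theta_0$. Fix $t>0$. For $x\in S(\theta_0)$, (D1) and (D3) give
\[
\limsup_{\theta\to\theta_0}\|(I-P(\theta))x\|\le Ce^{-\e t}\|\Phi_t(\theta_0)x\| .
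\]
For $x\in U(\theta_0)$, write $x=\Phi_t(\f_{-t}\theta_0)z$ with $\|z\|\le M\|x\|$. Then
\[
\limsup_{\theta\to\theta_0}\|P(\theta)x\|
=\limsup_{\theta\to\theta_0}\|P(\theta)\Phi_t(\f_{-t}\theta)z\|\le Ce^{-\e t}\|x\| .
\]
Letting $t\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
The sets $\Lambda_\Phi$ and $\Lambda_\Psi$ are closed by Lemma~\ref{L:sub}. They lie in $\Sigma_\Phi$ by Lemma~\ref{L:dich}(a).

Let $\mathcal I$ be a component of $\R\setminus\Lambda_\Psi$ or of $\R\setminus\Lambda_\Phi$ that meets $\Sigma_\Phi$. After rescaling we may assume $0\in\mathcal I\cap\Sigma_\Phi$. In the first case, by Lemma~\ref{L:solve}, the operators $L_\theta$ map $Y_0$ onto itself with a uniform bound on preimages. By Lemma~\ref{L:dich}(b), one of them has a nonzero kernel. In the second case the operators $L_\theta$ are uniformly bounded below on $Y_0$, so one of them has a proper closed range. The corresponding $L'_\theta$ has a nonzero kernel in $Z_0$. Fix this $\theta$. From here the two cases are identical up to interchanging $(L_\theta,Y_\s)$ and $(L'_\theta,Z_\s)$, and we treat the first.

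We use a Mittag-Leffler argument. Exhaust $\mathcal I$ by increasing compact intervals $J_i=[a_i,b_i]$, with $J_0=\{0\}$, and put $\s_i(k)=\min\{a_ik,b_ik\}$. The norms $\|\cdot\|_{\s_i}$ increase with $i$. Let $W_i$ be the kernel of $L_\theta$ in $Y_{\s_i}$. We claim that $W_{i+1}$ is dense in $W_i$.

Let $y\in W_i$, and let $y^{(n)}$ be its truncation to $|k|<n$. Then $y^{(n)}\to y$ and $L_\theta y^{(n)}\to0$ in $Y_{\s_i}$, and $L_\theta y^{(n)}$ is supported in $[-n,n]$. Let $\s$ be the weight that equals $\s_i$ on $[-n,n]$, has increments $a_{i+1}$ to the right of this interval, and has increments $b_{i+1}$ to the left. It is a $J_{i+1}$-weight, $\s\le\s_i$, and $\s-\s_{i+1}$ is bounded. By Lemma~\ref{L:solve} there is $z^{(n)}\in Y_\s$ with $L_\theta z^{(n)}=L_\theta y^{(n)}$ and
\[
\|z^{(n)}\|_{\s_i}\le\|z^{(n)}\|_\s\le C\|L_\theta y^{(n)}\|_\s=C\|L_\theta y^{(n)}\|_{\s_i},
\]
where $C$ does not depend on $n$. So $y^{(n)}-z^{(n)}$ belongs to $W_{i+1}$ and tends to $y$ in $Y_{\s_i}$. This proves the claim.

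Now take $v^0\in W_0$ of norm one, and choose successively $v^{i+1}\in W_{i+1}$ with $\|v^{i+1}-v^i\|_{\s_i}\le2^{-i-2}$. For each $i$ the sequence $(v^j)_{j\ge i}$ converges in $W_i$. The common limit $v$ satisfies $\|v-v^0\|_{\s_0}\le1/2$, so $v\ne0$. Since $\s_i(k)\le\la k$ for $\la\in J_i$, the complete trajectory determined by $v$ satisfies \eqref{one}.

A nonzero bounded complete trajectory yields a \Mane\ sequence. Thus $\mathcal I\subset\Lambda_\Phi$ in the first case, and $\mathcal I\subset\Lambda_\Psi$ in the second. It follows that $\Sigma_\Phi=\Lambda_\Phi\cup\Lambda_\Psi$, and that $\Sigma_\Phi\setminus\Lambda_\Psi$ and $\Sigma_\Phi\setminus\Lambda_\Phi$ are open. This proves \eqref{union} and the implication (ii)$\Rightarrow$(i). Finally, if $0\in\Sigma_\Phi\setminus(\Lambda_\Phi\cap\Lambda_\Psi)$, then \eqref{one} with $\la=\pm\e$ gives a homoclinic trajectory. Hence (i)$\Rightarrow$(ii).
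\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
By Lemma~\ref{L:sub}, for \eqref{rate} it suffices to show that $\gamma(\la)\ge\delta$ whenever $0<\delta<\dist(\la,\Lambda_\Phi)$. Let $x$ be a trajectory over $\theta$ on $[-n,n]$ with $\|x(s)\|\le e^{\la s}$. Put $y_k=x(k)$ for $-n\le k<n$, and $y_k=0$ otherwise. The sequence $L_\theta y$ equals $x(-n)$ at $-n$, equals $-x(n)$ at $n$, and vanishes elsewhere. Lemma~\ref{L:key} with $[a,b]=[\la-\delta,\la+\delta]$ gives
\[
\|x(0)\|\le C\max\{e^{an}\|x(-n)\|,\ e^{-bn}\|x(n)\|\}\le Ce^{-\delta n}.
\]
So $\kappa_\Phi(\la,n)\le Ce^{-\delta n}$, as required. The same proof works for $\Psi$. Formula \eqref{gelfand} follows from the two versions of \eqref{rate} and from \eqref{union}.
\end{proof}

Our examples are built from the cocycles $\Phi_t(s)=e^{h(s+t)-h(s)}$ over the translation flow on $\R$. The trajectories of such a cocycle are the multiples of translates of $e^h$. Those of its adjoint are the multiples of translates of $e^{\tilde h}$, where $\tilde h(s)=-h(-s)$.

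\begin{proof}[Proof of Proposition~\ref{P:real}]
By the hypothesis, $\Lambda'\setminus\Lambda$ and $\Lambda\setminus\Lambda'$ are open, and the finite endpoints of their components lie in $\Lambda\cap\Lambda'$. Put
\[
h_{a,b}(s)=\max\{as,bs\},\qquad h_{-\infty,b}(s)=bs+(\min\{s,0\})^2 .
\]
We take one copy of $\R$ for each of the following functions $h$:
\begin{itemize}
\item $\la s$, for $\la$ in a countable dense subset of $\Lambda\cap\Lambda'$;
\item $h_{a,b}$, for each component $(a,b)$ of $\Lambda'\setminus\Lambda$;
\item $\tilde h_{a,b}$, for each component $(a,b)$ of $\Lambda\setminus\Lambda'$.
\end{itemize}
Let $\Phi$ be the resulting cocycle on the disjoint union. The slopes are uniformly bounded above, so $K<\infty$. Passing to the adjoint interchanges the roles of $\Lambda$ and $\Lambda'$, so it suffices to show that $\Lambda_\Phi=\Lambda$.

The linear functions give $\Lambda\cap\Lambda'\subset\Lambda_\Phi$, since $\Lambda_\Phi$ is closed. For $a<\la<b$ the function $\tilde h_{a,b}(s)-\la s$ is bounded above, so $\Lambda\setminus\Lambda'\subset\Lambda_\Phi$.

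Now let $\la\notin\Lambda$ and $\delta=\min\{1/2,\dist(\la,\Lambda)\}$. We claim that for every $h$ in the list and every $s$,
\[
\max\{h(s+1)-h(s)-\la,\ h(s-1)-h(s)+\la\}\ge\delta .
\]
This is clear if all slopes of $h$ are at least $\la+\delta$, or all are at most $\la-\delta$. The only other possibility is $h=h_{a,b}$ with $a<\la<b$. For $s\ge0$ the first entry is then $b-\la\ge\delta$. For $s<0$ and finite $a$ the second entry is $\la-a\ge\delta$. For $s<0$ and $a=-\infty$ the two entries add up to at least $1$. Thus $\kappa_\Phi(\la,1)\le e^{-\delta}$, and $\la\notin\Lambda_\Phi$.
\end{proof}

The assumption $K<\infty$ cannot be dropped from \eqref{gelfand}. For $h(s)=s\cos\pi s$ and $t\ge3$, both $h$ and $-h$ reach the level $|s|+t-2$ on $[s-t,s+t]$. So $\kappa_\Phi(0,t)$ and $\kappa_\Psi(0,t)$ are at most $e^{2-t}$. Yet there is no dichotomy, since $h(s)$ tends neither to $+\infty$ nor to $-\infty$ as $s\to\infty$.

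\section{Scalar multiples of the amplitude cocycle}\label{S:euler}

A gap in the spectrum of a scalar multiple of $B$ produces a dominated splitting for $B$ itself. To rule such splittings out, we combine the conservation of vorticity with the topology of the bundle $V$ over the projective space.

Let $D_t=\partial\chi_t$, $\Omega=A-A^\top$, and $\omega_x(v,w)=\ip{\Omega(x)v}{w}$. The vorticity form $\omega=d(u_0\cdot dx)$ is exact. Differentiating the Euler equation gives $\dot A=-A^2-\nabla^2p$ along particle paths, where $p$ is the pressure. Hence
\begin{equation}\label{helm}
\dot\Omega=-\Omega A-A^\top\Omega .
\end{equation}
This is Helmholtz's law $\chi_t^*\omega=\omega$. In particular, $D_t$ preserves the family of kernels $N_x=\Ker\Omega(x)$.

It is convenient to work with the cocycle $H$ on $V$ defined by $\ip{B_tb}{H_t\eta}=\ip b\eta$.

\begin{lemma}\label{L:H}
The cocycle $H$ preserves the restriction of $\omega$ to the fibers of $V$. If $v\in N_x\cap\xi^\perp$, then $H_t(x,\xi)v=D_t(x)v$ for all $t\in\R$.
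\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\xi^\perp$, and consider the equation
\begin{equation}\label{eta}
\dot\eta=A\eta-\Pi\Omega\eta .
\end{equation}
It conserves $\ip\eta\xi$. If $\eta\perp\xi$ and $b$ solves \eqref{bas}, then
\[
\tfrac{d}{dt}\ip b\eta=-\ip{Ab}\eta+\ip b{A\eta}-\ip b{\Omega\eta}=0 .
\]
So \eqref{eta} generates $H$. For two solutions $\eta,\zeta$, equation \eqref{helm} gives
\[
\tfrac d{dt}\ip{\Omega\eta}\zeta=-\ip{\Omega\Pi\Omega\eta}\zeta-\ip{\Omega\eta}{\Pi\Omega\zeta}=0,
\]
since $\Omega$ is skew-symmetric and $\Pi$ is symmetric. Finally, if $v\in N_x$, then $\Omega D_tv=0$, so $D_tv$ solves \eqref{eta}.
\end{proof}

The properties of characteristic classes used in the next lemma can be found in \cite{MS}.

\begin{lemma}\label{L:top}
Suppose that the bundle $V$ over $\RP^{n-1}$ is a direct sum of nonzero continuous subbundles $E$ and $F$. Then $n$ is even, and for every nonzero $v\in\R^n$ there are $\xi,\xi'\perp v$ such that $v\in E(\xi)$ and $v\in F(\xi')$.
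\end{lemma}

\begin{proof}
Let $k$ and $l$ be the ranks of $E$ and $F$. Then $k+l=n-1$ and $1\le k,l\le n-2$. The pullback of $V$ to the simply connected sphere $S^{n-1}$ is its tangent bundle. The pullbacks of $E$ and $F$ are orientable, and their Euler classes vanish because $H^k(S^{n-1};\Z)=H^l(S^{n-1};\Z)=0$. So $S^{n-1}$ has zero Euler characteristic, and $n$ is even. This is the obstruction used in \cite{Shv3D}.

Let $\alpha$ generate $H^1(\RP^{n-1};\Z_2)$. The sum of $V$ and the tautological line bundle is trivial, so the total Stiefel--Whitney class of $V$ is
\[
(1+\alpha)^{-1}=1+\alpha+\dots+\alpha^{n-1}.
\]
Hence $w_k(E)w_l(F)=\alpha^{n-1}\ne0$, which forces $w_l(F)=\alpha^l$. Since $l\le n-2$, this class stays nonzero on the hyperplane $\{\xi\perp v\}\cong\RP^{n-2}$. So every continuous section of $F$ over this hyperplane has a zero. The constant vector $v$ is a section of $V$ there, and at a zero $\xi$ of its $F$-component we have $v\in E(\xi)$. Interchanging $E$ and $F$ gives $\xi'$.
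\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:euler}{\rm(i)}]
Suppose that $B$ has a dominated splitting. The orthogonal complements in $V$ of its two bundles form a dominated splitting for $H$. Denote the latter by $E\oplus F$, so that \eqref{dom} holds. The ranks $k$ of $E$ and $l$ of $F$ are constant, and $k+l=n-1$. By Lemma~\ref{L:top}, $n$ is even.

The $n$-form $\omega^{n/2}$ is exact. Its integral over $\T^n$ is therefore zero, and it vanishes at some point. As $\Omega$ has even rank,
\[
d:=\max_x\dim N_x\ge2 .
\]
The set $\Gamma=\{x:\dim N_x=d\}$ is compact and invariant, and $N$ is a continuous bundle over it. On the quotients $\R^n/N_x$, $x\in\Gamma$, the form $\omega$ induces a continuous family of symplectic forms preserved by $D_t$. So the absolute value of the determinant of $D_t$ on these quotients is bounded above and away from zero, uniformly in $t$. Since $\det D_t=1$, the same is true for $D_t|_N$.

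Apply the Oseledets theorem \cite{Os} to $D_t|_N$ and any ergodic invariant measure on $\Gamma$. The exponents, counted with multiplicity, add up to zero. So the largest and the smallest satisfy $\nu_+\ge0\ge\nu_-$. At a regular point $x\in\Gamma$, every nonzero $v\in N_x$ satisfies
\begin{equation}\label{lyap}
\lim_{t\to\infty}\frac{\log|D_tv|}t\ge\nu_-,\qquad
\lim_{t\to\infty}\frac{\log|D_{-t}v|}t\ge-\nu_+ .
\end{equation}
Equality holds in the first relation for some unit vector $v_-\in N_x$, and in the second for some unit vector $v_+\in N_x$. We fix this point $x$.

By Lemma~\ref{L:top} there is $\xi\perp v_-$ with $v_-\in F(x,\xi)$. By Lemma~\ref{L:H}, $H_t(x,\xi)v_-=D_tv_-$. So \eqref{dom} gives
\[
\limsup_{t\to\infty}\frac{\log|H_t\eta|}{t}\le\nu_--\e<0,\qquad\eta\in E(x,\xi).
\]
This has two consequences. Since $H$ preserves the bounded form $\omega$, that form vanishes on $E(x,\xi)$. Also $E(x,\xi)\cap N_x=\{0\}$, by Lemma~\ref{L:H} and \eqref{lyap}. Thus $E(x,\xi)$ embeds as an isotropic subspace in the symplectic space $\R^n/N_x$, and
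\[
k\le(n-d)/2 .
\]

Similarly, there is $\xi'\perp v_+$ with $v_+\in E(x,\xi')$. For $\eta\in F(x,\xi')$, inequality \eqref{dom} applied from time $-t$ to time $0$ gives
\[
|H_{-t}\eta|\le Ce^{-\e t}|D_{-t}v_+|\,|\eta| .
\]
So $\limsup_{t\to\infty} t^{-1}\log|H_{-t}\eta|\le-\nu_+-\e<0$. As before, $F(x,\xi')$ is isotropic and meets $N_x$ only at zero. Hence $l\le(n-d)/2$. Adding the two bounds, we get
\[
n-1=k+l\le n-d\le n-2,
\]
which is absurd. So $B$ has no dominated splitting.

Finally, suppose that $\la\notin\Sigma_m$ lies between two points of $\Sigma_m$. Both bundles of the dichotomy at $\la$ are nonzero, since otherwise a half-line with endpoint $\la$ would be free of spectrum. Scalar factors cancel in \eqref{dom}, so these bundles form a dominated splitting for $B$. This is impossible, and therefore $\Sigma_m$ is a segment. The identity for $\s_{\rm ess}(G_t)$ follows from \eqref{incl}.
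\end{proof}

For part (ii) we use two classical facts about an invertible cocycle on a finite-dimensional vector bundle over a chain transitive flow on a compact metric space (see \cite{Sel}, \cite{SZ}, and \cite[Chapter 5]{CK}).
\begin{enumerate}
\item[(S1)] If there is no nonzero bounded complete trajectory, then the cocycle has exponential dichotomy.
\item[(S2)] If there is no dominated splitting, then the induced flow on the projectivized bundle is chain transitive.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:euler}{\rm(ii)}]
A nonzero bounded complete trajectory excludes dichotomy, which gives one implication. For the other, by (S1) it suffices to show that the flow on $\T^n\times\RP^{n-1}$ is chain transitive. This flow is the projectivization of $D_t^{-\top}$. The flow $\chi$ preserves volume on a connected compact manifold, so it is chain transitive. By (S2) and duality, it remains to check that $D_t$ has no dominated splitting over $\T^n$ when $n\le3$.

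Suppose that $E\oplus F$ is one. Reversing time if necessary, we may assume that $E$ has rank one. From $\det D_t=1$ and \eqref{dom} it follows that $D_t$ contracts $E$ exponentially and expands volume in $F$ exponentially. The $E$-component of $u_0$ is a bounded invariant section of $E$, so it vanishes. Thus $u_0\in F$ everywhere.

If $u_0(x_0)=0$, then $E(x_0)$ is spanned by an eigenvector $v$ of $A(x_0)$ with a negative eigenvalue. But
\[
A(x_0)v=\lim_{s\to0}s^{-1}u_0(x_0+sv)\in F(x_0),
\]
a contradiction. So $u_0$ has no zeros, and $|D_tu_0|$ is bounded above and away from zero. For $n=2$ this contradicts the expansion of $F$. For $n=3$ the quotient $F/\R u_0$ is uniformly expanded while $E$ is uniformly contracted, so $\chi$ is an Anosov flow. The fundamental group of a closed three-manifold carrying an Anosov flow has exponential growth \cite{PT}, which rules out $\T^3$.
\end{proof}

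\end{document}
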